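\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GT}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
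\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Total variation of the Jack-LR convolution]{The Jack Littlewood--Richardson convolution is bounded in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of two normalized Jack polynomials in $N$ variables expands in normalized Jack polynomials, with coefficients that add up to one. The positivity predicted by Stanley in 1989 is the statement that their absolute values also add up to one. We prove that the sum of the absolute values is bounded independently of the two partitions, for every $N$ and every Jack parameter $\theta>0$. The bound persists for complex $\theta$ with positive real part. It follows that the expansion is Lipschitz in $\theta$ in total variation, and that its negative part has mass $O(|\theta-\theta_0|)$ near $\theta_0=\frac12,1,2$, uniformly in the partitions. It also follows that the Jack Littlewood--Richardson convolution is defined for all laws of discrete $N$-particle systems and makes the finite signed measures a Banach algebra. Positivity itself is not proved.
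\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Tensor products of representations of $U(N)$ define a convolution of probability measures on highest weights. Its Fourier transform is the Schur generating function of Bufetov and Gorin~\cite{BG15}. Replacing Schur polynomials by Jack polynomials with parameter $\theta>0$ gives the Jack generating function, the analogous transform for discrete particle systems at inverse temperature $\beta=2\theta$; see Huang~\cite{Hua21} and Cuenca--Dołęga~\cite{CD25}.

For general $\theta$ there is no group, and it is not known what kind of object has the product of two Jack generating functions as its transform. A conjecture of Stanley~\cite{Sta89} predicts a probability measure. In its absence, \cite{CD25} works with signed measures and studies convolutions of finitely supported laws through their moments. Moments do not control the size of a signed measure. They leave open the possibility that the positive and negative parts grow with the partitions and almost cancel, in which case the convolution of two general probability measures need not even be a finite measure.

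In this paper we rule out this possibility, for every number of particles and at every temperature.

\subsection{Main results}

Let $\GT(N)=\{\la=(\la_1\ge\dots\ge\la_N)\in\Z^N\}$ be the set of $N$-signatures, and let $P_\la(x_1,\dots,x_N;\theta)$ be the Jack Laurent polynomials. Put $R_\la=P_\la/P_\la(1^N;\theta)$ and define the normalized Jack Littlewood--Richardson coefficients by
\begin{equation}\label{eq:c}
R_\mu R_\nu=\sum_{\la\in\GT(N)}c^\la_{\mu\nu}(\theta)\,R_\la .
\end{equation}
Evaluation at $(1^N)$ gives $\sum_\la c^\la_{\mu\nu}(\theta)=1$. Hence the coefficients are nonnegative if and only if $\sum_\la|c^\la_{\mu\nu}(\theta)|=1$. We prove this equality up to a constant factor.

\begin{theorem}[Theorem~\ref{thm:main} in the text]\label{thm:intro1}
For every $N\ge2$ and $\theta>0$ there is a constant $C(N,\theta)$ such that
\[
\sum_{\la\in\GT(N)}\big|c^\la_{\mu\nu}(\theta)\big|\le C(N,\theta)\qquad\text{for all }\mu,\nu\in\GT(N).
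\]
The bound holds for complex $\theta$ as well, uniformly on compact subsets of $\{\Re\theta>0\}$.
\end{theorem}

The number of terms in the sum can grow like $(\mu_1-\mu_N)^{N-1}$. No regularity of $\mu$ or $\nu$ is assumed: their parts may coincide, or form clusters at many different scales.

The coefficients are nonnegative at $\theta=\frac12,1,2$, where the $R_\la$ are spherical functions. The complex version of Theorem~\ref{thm:intro1} shows that this positivity is stable, with an error that does not see the size of the partitions.

\begin{theorem}[Theorem~\ref{thm:lip} in the text]\label{thm:intro2}
For every $N\ge2$ and every compact interval $I\subset(0,\infty)$ there is a constant $C$ such that, for all $\mu,\nu\in\GT(N)$ and $\theta,\theta'\in I$,
\[
\sum_\la\big|c^\la_{\mu\nu}(\theta)-c^\la_{\mu\nu}(\theta')\big|\le C|\theta-\theta'|,
\qquad
\sum_{\la:\,c^\la_{\mu\nu}(\theta)<0}\big|c^\la_{\mu\nu}(\theta)\big|\le C\dist\big(\theta,\{\tfrac12,1,2\}\big).
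\]
\end{theorem}

These results fall short of Stanley's conjecture, which requires $C(N,\theta)=1$. Our constants are not explicit and depend on $N$, so they give no information in the limit $N\to\infty$, $N\theta\to\gamma$ studied in~\cite{CD25}.

\subsection{Applications}

By Theorem~\ref{thm:intro1}, the Jack-LR convolution
\begin{equation}\label{eq:conv}
(\PP\boxplus_\theta\PP')(\la)=\sum_{\mu,\nu\in\GT(N)}c^\la_{\mu\nu}(\theta)\,\PP(\mu)\PP'(\nu)
\end{equation}
of any two probability measures on $\GT(N)$ is a finite signed measure, with no assumption on their tails. The finite measures form a Banach algebra whose Gelfand transform is the Jack generating function, and this yields a version of Wiener's $1/f$ theorem (Theorem~\ref{thm:banach}). The associated translation operators are uniformly bounded on every $\ell^p$ space of the Plancherel weight (Corollary~\ref{cor:lp}).

\subsection{Previous related works}

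Besides $\theta=\frac12,1,2$, classical cases of Stanley's positivity are the Pieri rules~\cite{Sta89,Mac95} and the case $N=2$, which is the linearization formula for Gegenbauer polynomials. Product formulas for special shapes were found by Cai--Jing~\cite{CJ14} and Naqvi~\cite{Naq16}; see Mickler~\cite{Mic26} for recent structural conjectures. Yip~\cite{Yip12} gave a formula for all the coefficients, but its terms have both signs. For general $\mu,\nu,\theta$, orthogonality and the Cauchy--Schwarz inequality bound $\sum_\la|c^\la_{\mu\nu}|$ by a power of the size of the partitions. We know of no earlier bound that is independent of the partitions for general $N$ and $\theta$.

The continuous counterpart of Stanley's positivity is the conjectured positive product formula for multivariate Bessel functions; see R\"osler~\cite{Ros03}. Uniform boundedness as a substitute for positivity goes back to the signed hypergroups attached to the rank one Dunkl kernel~\cite{Ros95,AAS10}. Mergny~\cite{Mer26} recently proved positivity of the continuous convolution in the high temperature limit. That theorem concerns the limiting measures, whereas ours concerns finite $N$.

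\subsection{Methodology}

As in~\cite{CD25}, the main tool is the family of Cherednik operators. We use them away from the point $(1^N)$, where they give a first order system of Knizhnik--Zamolodchikov type~\cite{Che91,Opd95}. R\"osler--de Jeu~\cite{RdJ02} used the rational version of this system to study the asymptotics of the Dunkl kernel; see Langen~\cite{Lan26} for bounds at regular spectral parameters.

We write $c^\la_{\mu\nu}$ as an integral over the torus and decompose it dyadically in the gaps between the angles. The size of each piece is governed by an integral over scales $r\ge1$. The integrand compares the clusters of $\mu,\nu,\la$ at scale $r$ with the clusters of the angles at scale $1/r$. At each scale there is a critical number of clusters of angles. With more clusters, the integrand is negative, by an elementary case of Kac's inequality for the Tits form of a quiver~\cite{Kac80}. With fewer clusters, the support of $\la\mapsto c^\la_{\mu\nu}$ is too thin to fill the region where the piece is concentrated. The pieces therefore decay geometrically away from boundedly many scales, and no cancellation between them is needed. One step in the analysis of the support imitates the action of reflection functors on semi-invariants of quivers; see~\cite{DW00} for the link between these and Littlewood--Richardson coefficients.

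\section{Jack polynomial theory}\label{sec:jack}

\subsection{Jack Laurent polynomials}

For $\la\in\GT(N)$ write $|\la|=\sum_i\la_i$ and $\la^*=(-\la_N,\dots,-\la_1)$. A partition is a signature with $\la_N\ge0$, and $\ell(\la)$ is its number of nonzero parts. Let $e_s$ be the elementary symmetric polynomials, and define $g_s$ by $\sum_sg_sz^s=\prod_i(1-x_iz)^{-\theta}$. For $\theta>0$ we use the following facts from \cite[Ch.~VI]{Mac95}.

\begin{enumerate}
\item[(J1)] $P_{\la+(s^N)}=(x_1\cdots x_N)^sP_\la$ and $P_\la(x^{-1})=P_{\la^*}(x)$.
\item[(J2)] $P_\la$ has nonnegative coefficients, and its degree in each variable is $\la_1$. The polynomial $P_{(s,0,\dots,0)}$ is a multiple of $g_s$.
\item[(J3)] The product $e_sP_\mu$ involves only $P_\la$ with $\la_i-\mu_i\in\{0,1\}$ for all $i$. The product $g_sP_\mu$ involves exactly the $P_\la$ with $|\la|=|\mu|+s$ and $\la_1\ge\mu_1\ge\la_2\ge\dots\ge\la_N\ge\mu_N$. In particular, multiplying $P_\mu$ by a homogeneous symmetric polynomial of degree $s$ produces only $\la\supseteq\mu$ with $|\la|=|\mu|+s$.
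\item[(J4)] For partitions, the coefficient of $P_\la$ in a product of Jack polynomials does not depend on the number $N\ge\ell(\la)$ of variables. The coefficient of $P_\la$ in $P_\mu P_\nu P_\pi$ is a nonzero multiple of the coefficient of $P_\mu(x)P_\nu(y)P_\pi(z)$ in $P_\la(x,y,z)$. Here $x,y,z$ are any sets of at least $\ell(\mu),\ell(\nu),\ell(\pi)$ variables.
\end{enumerate}

The coefficients of $R_\la$ and the $c^\la_{\mu\nu}(\theta)$ are rational functions of $\theta$ without poles in $\{\Re\theta>0\}$. Define the \emph{support}
\[
\cS(\mu,\nu)=\{\la\in\GT(N):c^\la_{\mu\nu}(\theta)\ne0\text{ for some }\theta>0\}.
\]
It is finite, and its elements satisfy $|\la|=|\mu|+|\nu|$. Outside it, $c^\la_{\mu\nu}$ vanishes identically.

\subsection{Orthogonality}

Let $\delta(t)=\prod_{a<b}|2\sin\frac{t_a-t_b}2|$. The $R_\la(e^{\ii t})$ are orthogonal on $[0,2\pi]^N$ for the weight $\delta^{2\theta}$. By the evaluation and norm formulas \cite[Ch.~VI.10]{Mac95}, the inverse squared norm of $R_\la$ is
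\[
w_\la=w(\theta)\prod_{a<b}\frac{\Gamma(\ell_{ab}+\theta)\,\Gamma(\ell_{ab}+1)}{\Gamma(\ell_{ab})\,\Gamma(\ell_{ab}+1-\theta)},\qquad \ell_{ab}=\la_a-\la_b+\theta(b-a),
\]
where $w(\theta)$ is holomorphic for $\Re\theta>0$ and independent of $\la$. We call $w_\la$ the Plancherel weight. Thus
\begin{equation}\label{eq:triple}
c^\la_{\mu\nu}(\theta)=w_\la\int_{[0,2\pi]^N}(R_\mu R_\nu R_{\la^*})(e^{\ii t})\,\delta(t)^{2\theta}\,dt .
\end{equation}
This holds for $\theta>0$, and hence for $\Re\theta>0$ by analytic continuation.

From now on $\theta$ ranges over a compact set $K\subset\{\Re\theta>0\}$, and $\kappa=\Re\theta$. \emph{Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $N$ and $K$}, unless stated otherwise. Stirling's formula gives
\begin{equation}\label{eq:w}
|w_\la|\lesssim\prod_{a<b}(1+\la_a-\la_b)^{2\kappa}.
\end{equation}

Suppose that $|\la|=|\mu|+|\nu|$. The integrand of~\eqref{eq:triple} is symmetric and invariant under simultaneous rotations. It therefore depends only on the cyclic sequence of gaps $u_1,\dots,u_N$ between the points $e^{\ii t_a}$. The largest gap is at least $2\pi/N$. Choose a smooth $\psi\ge0$ with $\psi(s)>0$ exactly when $s>3\pi/(2N)$, and put $\chi=\psi(u_N)/\sum_j\psi(u_j)$. Use the coordinates
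\[
u\in U=\Big\{u\in(0,\infty)^{N-1}:\sum_ju_j<2\pi-\frac\pi N\Big\},\qquad t_a=u_a+\dots+u_{N-1},\quad t_N=0,
\]
and write $t_{ab}=t_a-t_b$. The cyclic shifts of $\chi$ add up to one, so
\begin{equation}\label{eq:alcove}
c^\la_{\mu\nu}(\theta)=2\pi N!\,w_\la\int_U\chi\,(R_\mu R_\nu R_{\la^*})(e^{\ii t})\,\delta(t)^{2\theta}\,du .
\end{equation}

\subsection{Cherednik operators}

Let $s_{ij}$ exchange $x_i$ and $x_j$, and put
\[
\xi_i=x_i\partial_i-\theta(i-1)+\theta\sum_{j<i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\theta\sum_{j>i}\frac{x_j}{x_i-x_j}(1-s_{ij}).
\]
For $\la\in\GT(N)$, the nonsymmetric Jack polynomial $E_\la$ satisfies $\xi_iE_\la=(\la_i-\theta(i-1))E_\la$, and its symmetrization is a multiple of $P_\la$; see \cite{Opd95,KS97}. By the integrality theorem of~\cite{KS97} and the evaluation formula of~\cite{Sah96}, the ratio $E_\la/E_\la(1^N)$ is holomorphic in $\theta$ for $\Re\theta>0$. For $\sigma\in\Sy_N$ define
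\[
G^\la_\sigma(u)=\frac{E_\la\big(e^{\ii t_{\sigma^{-1}(1)}},\dots,e^{\ii t_{\sigma^{-1}(N)}}\big)}{E_\la(1^N)} .
\]
Then $G^\la_\sigma(0)=1$, and $R_\la(e^{\ii t})$ is the average of the components of the vector $G^\la=(G^\la_\sigma)_\sigma$.

\begin{lemma}\label{lem:KZ}
On $U$, for $1\le j\le N-1$, the vector $G=G^\la$ satisfies
\begin{equation}\label{eq:KZ}
\frac{\partial G_\sigma}{\partial u_j}=\ii\Big(\sum_{a\le j}\la_{\sigma(a)}\Big)G_\sigma-\theta\sum_{a\le j<b}\frac{G_\sigma-G_{\sigma(ab)}}{t_{ab}}+(B_jG)_\sigma .
\end{equation}
Here $\sigma(ab)$ is $\sigma$ composed with the transposition $(ab)$. The matrices $B_j(u)$ do not depend on $\la$, and each of their derivatives is bounded on $U$, uniformly in $\theta\in K$.
\end{lemma}

\begin{proof}
On the torus, $x_i/(x_i-x_j)=\frac12-\frac\ii2\cot\frac{t_i-t_j}2$. The eigenvalue equations become
\[
\frac{\partial G_\sigma}{\partial t_a}=\ii\la_{\sigma(a)}G_\sigma-\frac\theta2\sum_{b\ne a}\Big(\cot\frac{t_{ab}}2+\ii\sgn\big(\sigma(a)-\sigma(b)\big)\Big)\big(G_\sigma-G_{\sigma(ab)}\big).
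\]
Sum over $a\le j$. The terms with $b\le j$ cancel in pairs, and $\frac12\cot\frac s2-\frac1s$ is smooth on $[0,2\pi-\pi/N]$.
\end{proof}

\section{Statement of the main theorem}

\begin{theorem}[The main theorem]\label{thm:main}
Let $N\ge2$ and let $K\subset\{\Re\theta>0\}$ be compact. Then
\[
\sup_{\theta\in K}\ \sup_{\mu,\nu\in\GT(N)}\ \sum_{\la\in\GT(N)}\big|c^\la_{\mu\nu}(\theta)\big|<\infty .
\]
\end{theorem}

The proof is phrased in terms of the following combinatorial objects.

\begin{definition}
For a set partition $\cC$ of $\{1,\dots,N\}$, let $\eq(\cC)$ be the number of pairs contained in one block, and let $\cro(\cC)=\binom N2-\eq(\cC)$. For two set partitions, let
\[
X(\cC,\cZ)=\max_{\sigma\in\Sy_N}\#\big\{a<b:\ a,b\text{ are in different blocks of }\cZ,\ \sigma(a),\sigma(b)\text{ are in one block of }\cC\big\}.
\]
For three set partitions, let $Q(\cC,\cC',\cZ)=X(\cC,\cZ)+X(\cC',\cZ)-\cro(\cZ)$.
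\end{definition}

Note that $X(\cC,\cZ)\le\min\{\eq(\cC),\cro(\cZ)\}$, and that $X$ depends only on the block sizes.

\begin{definition}\label{def:Fd}
Let $\cC,\cC'$ have block sizes $(a_i)$ and $(b_j)$. Put
\[
f_{ij}=\max\{a_i+b_j-N,0\},\qquad F(\cC,\cC')=\sum_{i,j}\binom{f_{ij}}2,
\]
\[
d(\cC,\cC')=\begin{cases}0,&\text{if $\cC$ or $\cC'$ has one block},\\ \min\{a_1,a_2,b_1,b_2\},&\text{if both have exactly two blocks},\\ N-1-\sum_{i,j}f_{ij},&\text{otherwise.}\end{cases}
\]
\end{definition}

For intuition, think of two Hermitian matrices with eigenvalue multiplicities $(a_i)$ and $(b_j)$. Their sum has forced eigenvalues of multiplicities $f_{ij}$, and its spectrum has $d$ degrees of freedom.

\begin{definition}
For $\la\in\GT(N)$ and $r>0$, let $\cC_\la(r)$ be the partition of $\{1,\dots,N\}$ into intervals obtained by cutting between $j$ and $j+1$ whenever $\la_j-\la_{j+1}>r$. For $u\in U$, let $\cZ_u(r)$ be obtained by cutting whenever $u_j>1/r$.
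\end{definition}

\begin{remark}\label{rem:rescale}
Each cut appears or disappears only once as $r$ varies. So if the thresholds are multiplied by bounded factors, these partitions change only for $r$ in a set of bounded $dr/r$-measure. The $dr/r$-integral of a bounded function of them then changes by $O(1)$.
\end{remark}

\section{Proof of the main theorem}

\subsection{Three helper theorems}

Fix a smooth function $\varphi$ supported in $[\frac12,2]$ with $\sum_{n\in\Z}\varphi(2^ns)=1$ for $s>0$. For $n=(n_1,\dots,n_{N-1})\in\Z^{N-1}$ put $r_j=2^{n_j}$. For $\la\in\cS(\mu,\nu)$, let $c_n(\la)$ be the right hand side of~\eqref{eq:alcove} with the factor $\prod_j\varphi(r_ju_j)$ inserted. Only indices with all $r_j\ge\frac18$ contribute, and we consider only these. Then
\[
c^\la_{\mu\nu}(\theta)=\sum_nc_n(\la).
\]
Let $\cZ_n(r)$ be obtained by cutting between $j$ and $j+1$ whenever $r_j<r$. Finally, put
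\begin{equation}\label{eq:D}
D_n(\la)=\min_{\sigma,\tau,\upsilon\in\Sy_N}\ \max_{j<N}\ \frac1{r_j}\Big|\sum_{a\le j}\big(\mu_{\sigma(a)}+\nu_{\tau(a)}-\la_{\upsilon(a)}\big)\Big| .
\end{equation}

\begin{theorem}\label{thm:h1}
For all $n$ and all $\la\in\cS(\mu,\nu)$,
\[
|c_n(\la)|\lesssim\frac{(1+D_n(\la))^{-N}}{r_1\cdots r_{N-1}}\exp\bigg(\kappa\int_1^\infty\Big[Q\big(\cC_\mu(r),\cC_\nu(r),\cZ_n(r)\big)-\eq\big(\cC_\la(r)\big)\Big]\frac{dr}r\bigg).
\]
\end{theorem}

The integrand vanishes for large $r$, where both of its terms equal $\binom N2$.

\begin{theorem}\label{thm:h2}
Let $r\ge1$, $\cC=\cC_\mu(r)$ and $\cC'=\cC_\nu(r)$.
\begin{enumerate}
\item[(a)] Every $\la\in\cS(\mu,\nu)$ satisfies $\eq(\cC_\la(2Nr))\ge F(\cC,\cC')$.
\item[(b)] The set $\cS(\mu,\nu)$ lies within distance $O(r)$ of an affine subspace of $\R^N$ of dimension at most $d(\cC,\cC')$.
\end{enumerate}
\end{theorem}

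\begin{theorem}\label{thm:h3}
For all set partitions $\cC,\cC',\cZ$ of $\{1,\dots,N\}$ we have $Q(\cC,\cC',\cZ)\le F(\cC,\cC')$. The inequality is strict if $\cZ$ has more than $N-d(\cC,\cC')$ blocks.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We deduce the main theorem from the helper theorems, which are proved in the next three subsections. Fix $\mu,\nu$. Write $\cS=\cS(\mu,\nu)$ and $d(r)=d(\cC_\mu(r),\cC_\nu(r))$, and let $z_n(r)=1+\#\{j:r_j<r\}$ be the number of blocks of $\cZ_n(r)$.

\smallskip
\textbf{The size of a piece.} By Theorem~\ref{thm:h2}(a), the integrand in Theorem~\ref{thm:h1} is at most
\[
[Q-F]+\big[\eq(\cC_\la(2Nr))-\eq(\cC_\la(r))\big].
\]
The second bracket has bounded integral by Remark~\ref{rem:rescale}. By Theorem~\ref{thm:h3}, the first is nonpositive, and it is at most $-1$ when $z_n(r)>N-d(r)$. Hence, for $\la\in\cS$,
\begin{equation}\label{eq:size}
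|c_n(\la)|\lesssim\frac{(1+D_n(\la))^{-N}}{r_1\cdots r_{N-1}}\,e^{-\kappa V_n},\qquad V_n=\int_1^\infty\mathbf 1\{z_n(r)>N-d(r)\}\frac{dr}r .
\end{equation}

\smallskip
\textbf{Counting points of the support.} Fix $\sigma,\tau,\upsilon$. The $N-1$ partial sums in~\eqref{eq:D} define an affine map with bounded linear part, which sends $\cS$ injectively into $\Z^{N-1}$. Since $r_j\ge\frac18$, for $L\ge1$ we get
\begin{equation}\label{eq:count1}
\#\{\la\in\cS:D_n(\la)\le L\}\lesssim L^{N-1}r_1\cdots r_{N-1}.
\end{equation}
Suppose now that $1\le r\le r_j$ and that at least $d(r)+1$ of the numbers $r_i$ satisfy $r_i\ge r_j$. Project the image of $\cS$ to $d(r)+1$ such coordinates. By Theorem~\ref{thm:h2}(b), the projection lies within $O(r)$ of an affine hyperplane. Select a coordinate in which the normal vector of this hyperplane is largest in absolute value. Once the other coordinates are fixed, the selected one takes $O(r)$ values. Thus in this situation
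\begin{equation}\label{eq:count2}
\#\{\la\in\cS:D_n(\la)\le L\}\lesssim\frac r{r_j}\,L^{N-1}r_1\cdots r_{N-1}.
\end{equation}
Summing~\eqref{eq:size} over dyadic values of $L$ gives $\sum_{\la\in\cS}|c_n(\la)|\lesssim e^{-\kappa V_n}$. Whenever~\eqref{eq:count2} applies, it also gives $\sum_{\la\in\cS}|c_n(\la)|\lesssim r/r_j$.

\smallskip
\textbf{Summation over the pieces.} Let $\Sigma$ consist of $1$ and the nonzero gaps $\mu_i-\mu_{i+1}$ and $\nu_i-\nu_{i+1}$. It has at most $2N-1$ elements. Put $h_j=\dist(\log r_j,\log\Sigma)$ and $\epsilon=\min\{\frac12,\min_K\Re\theta\}$. We claim that
\begin{equation}\label{eq:claim}
\sum_{\la\in\cS}|c_n(\la)|\lesssim e^{-\epsilon h_j}\qquad\text{for every }j.
\end{equation}
This is clear if $h_j\le\log8$. Otherwise $r_j>1$, the interval $J=(r_je^{-h_j},r_je^{h_j})$ lies in $(1,\infty)$, and $d(r)$ has a constant value $d$ on $J$. Let $s=\#\{i:r_i\ge r_j\}$. There are two cases.
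\begin{itemize}
\item If $s\le d$, then $z_n(r)\ge N-s+1>N-d$ for all $r>r_j$. Hence $V_n\ge h_j$.
\item If $s\ge d+1$, then~\eqref{eq:count2} applies with $r=r_je^{-h_j/2}$.
\end{itemize}
In both cases~\eqref{eq:claim} follows. Taking the geometric mean over $j$, we conclude that
\[
\sum_\la|c^\la_{\mu\nu}(\theta)|\le\sum_n\sum_{\la\in\cS}|c_n(\la)|\lesssim\bigg(\sum_{m\in\Z}\ \sum_{\varsigma\in\Sigma}e^{-\frac{\epsilon}{N-1}|m\log2-\log\varsigma|}\bigg)^{N-1}\lesssim1 .\qed
\]

\subsection{Decay on the torus: Proof of Theorem~\ref{thm:h1}}

\begin{lemma}\label{lem:decay}
For all $\la\in\GT(N)$ and $u\in U$,
\[
\|G^\la(u)\|\lesssim\exp\bigg(-\kappa\int_1^\infty\Big[\cro(\cZ_u(r))-X\big(\cC_\la(r),\cZ_u(r)\big)\Big]\frac{dr}r\bigg).
\]
\end{lemma}

\begin{proof}
We join $0$ to $u$ by the path $u_j(s)=\min\{u_j,s\}$, for $0<s\le\max_ju_j$, and regard $G=G^\la$ and $t_{ab}$ as functions of $s$. For $a<b$ let $n_{ab}(s)=\#\{j:a\le j<b,\ u_j>s\}$. Call the pair $(a,b)$ \emph{cut} if $n_{ab}(s)>0$, that is, if $a$ and $b$ are in different blocks of $\cZ_u(1/s)$. For a cut pair,
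\[
\Big|\frac{n_{ab}(s)}{t_{ab}(s)}-\frac1s\Big|\le\varepsilon(s):=1+\sum_{j:\,u_j\le s}\frac{u_j}{s^2},\qquad\text{and}\qquad\int_0^{2\pi}\varepsilon(s)\,ds\lesssim1 .
\]
So~\eqref{eq:KZ} gives
\begin{equation}\label{eq:path}
G_\sigma'=\ii\Lambda_\sigma G_\sigma-\frac\theta s\sum_{(a,b)\text{ cut}}\big(G_\sigma-G_{\sigma(ab)}\big)+O(\varepsilon)\|G\|.
\end{equation}
Here the $\Lambda_\sigma$ are real and piecewise constant in $s$, and $\Lambda_\sigma-\Lambda_{\sigma(ab)}=n_{ab}(\la_{\sigma(a)}-\la_{\sigma(b)})$. For $H=\|G\|^2$ it follows that
\begin{equation}\label{eq:energy}
H'=-\frac\kappa s\sum_\sigma\sum_{(a,b)\text{ cut}}\big|G_\sigma-G_{\sigma(ab)}\big|^2+O(\varepsilon)H .
\end{equation}

Let $A\ge1$ be a constant to be chosen. Call a triple $(\sigma,a,b)$ \emph{active} if $(a,b)$ is cut and $\sigma(a),\sigma(b)$ are in different blocks of $\cC_\la(A/s)$. This property is preserved by $\sigma\mapsto\sigma(ab)$. Every $\sigma$ belongs to at least
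\[
k(s)=\cro(\cZ_u(1/s))-X\big(\cC_\la(A/s),\cZ_u(1/s)\big)\ge0
\]
active triples. Drop the inactive terms of~\eqref{eq:energy} and expand the others. With $W=G_\sigma\overline{G_{\sigma(ab)}}$, we obtain
\begin{equation}\label{eq:energy2}
H'\le-\frac{2\kappa k}sH+\frac{2\kappa}s\sum_{\text{active}}\Re W+O(\varepsilon)H .
\end{equation}

The terms $W$ oscillate, and we remove them by modifying $H$. Put $\omega=\Lambda_\sigma-\Lambda_{\sigma(ab)}$. By~\eqref{eq:path}, $W'=\ii\omega W+O(s^{-1}+\varepsilon)H$. For an active triple,
\[
\frac1{|\omega|s}\le\eta(s):=\sum_{j:\,\la_j-\la_{j+1}>A/s}\frac1{(\la_j-\la_{j+1})s},\qquad\eta\le\frac NA,\qquad\int_0^\infty\eta(s)\frac{ds}s\le\frac NA .
\]
Define
\[
Y=\frac{2\kappa}s\sum_{\text{active}}\frac{\Im W}\omega .
\]
Then $|Y|\lesssim\eta H$, with a constant independent of $A$. Fix $A$, depending only on $N$ and $K$, so that $|Y|\le H/2$.

The range of $s$ splits into at most $2N$ intervals on which $\cZ_u(1/s)$ and $\cC_\la(A/s)$ are constant. On each of them,
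\[
Y'=\frac{2\kappa}s\sum_{\text{active}}\Re W+O\Big(\varepsilon+\frac\eta s\Big)H .
\]
Subtract this from~\eqref{eq:energy2} and use $H=(1+O(\eta))(H-Y)$. The result is
\[
(H-Y)'\le\Big(-\frac{2\kappa k}s+O\Big(\varepsilon+\frac\eta s\Big)\Big)(H-Y).
\]
The error term has bounded integral. At the end of each interval, $H-Y$ changes by a factor of at most $3$. As $s\to0$ it tends to $N!$. Therefore
\[
\|G^\la(u)\|^2\lesssim\exp\Big(-2\kappa\int_0^{\max_ju_j}k(s)\frac{ds}s\Big).
\]
For $s\ge\max_ju_j$ no pair is cut and $k(s)=0$. Substitute $r=1/s$, discard the range $r<1$, and replace $A$ by $1$ using Remark~\ref{rem:rescale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h1}]
Let $\mathcal B$ be the set of $u\in U$ with $r_ju_j\in[\frac12,2]$ for all $j$. We may assume that it is nonempty. Let $\delta_n$ be the supremum of $\delta$ on $\mathcal B$. Put $\Psi=G^\mu\otimes G^\nu\otimes G^{\la^*}$. Its components $\Psi_\alpha$ are indexed by $\alpha\in\Sy_N^3$, and their average is $R_\mu R_\nu R_{\la^*}$.

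\smallskip
\emph{Integration by parts.} Use the variables $v_j=r_ju_j$. By Lemma~\ref{lem:KZ},
\[
\frac{\partial\Psi_\alpha}{\partial v_j}=\ii\omega_j(\alpha)\Psi_\alpha+(A_j\Psi)_\alpha,\qquad\text{where}\quad\max_j|\omega_j(\alpha)|\ge D_n(\la)\ \text{ for every }\alpha.
\]
The matrices $A_j$ and their $v$-derivatives of any fixed order are $O(1)$ on $\mathcal B$. Indeed, $r_i\ge\frac18$ for all $i$, and $t_{ab}$ depends only on the $u_i$ with $a\le i<b$, for which $r_it_{ab}\ge\frac12$. For the same reason, the function
\[
\phi=\chi\,(\delta/\delta_n)^{2\theta}\prod_j\varphi(v_j)
\]
has bounded $v$-derivatives of every fixed order. It is smooth and compactly supported in $U$.

If $D_n(\la)\ge1$, choose for each $\alpha$ an index $j$ with $|\omega_j(\alpha)|\ge D_n(\la)$. Then
\[
\int\phi\,\Psi_\alpha\,dv=\frac{\ii}{\omega_j(\alpha)}\int\Big(\frac{\partial\phi}{\partial v_j}\Psi_\alpha+\phi\,(A_j\Psi)_\alpha\Big)dv .
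\]
The last integral is a sum of boundedly many integrals of the same kind as the first. Iterating $N$ times gives
\begin{equation}\label{eq:ibp}
|c_n(\la)|\lesssim\frac{(1+D_n(\la))^{-N}}{r_1\cdots r_{N-1}}\,|w_\la|\,\delta_n^{2\kappa}\,\sup_{\mathcal B}\|G^\mu\|\,\|G^\nu\|\,\|G^{\la^*}\| .
\end{equation}
If $D_n(\la)<1$, this bound is immediate.

\smallskip
\emph{The amplitude.} Abbreviate $\cZ=\cZ_n(r)$, $e=\eq(\cC_\la(r))$ and $X_\mu=X(\cC_\mu(r),\cZ)$, and define $X_\nu,X_\la$ likewise. The partitions $\cC_\la(r)$ and $\cC_{\la^*}(r)$ have the same block sizes. On $\mathcal B$, the quantity $t_{ab}$ is comparable to $\max_{a\le j<b}1/r_j$. Together with~\eqref{eq:w}, this gives
\[
\log|w_\la|\le2\kappa\int_1^\infty\Big[\binom N2-e\Big]\frac{dr}r+O(1),\qquad
\log\delta_n=-\int_1^\infty\Big[\binom N2-\cro(\cZ)\Big]\frac{dr}r+O(1).
\]
By Remark~\ref{rem:rescale}, we may replace $\cZ_u$ by $\cZ_n$ in Lemma~\ref{lem:decay} when $u\in\mathcal B$. Hence the logarithm of $|w_\la|\delta_n^{2\kappa}\|G^\mu\|\|G^\nu\|\|G^{\la^*}\|$ is at most
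\[
\kappa\int_1^\infty\big[X_\mu+X_\nu+X_\la-\cro(\cZ)-2e\big]\frac{dr}r+O(1).
\]
Since $X_\la\le e$, the theorem follows from~\eqref{eq:ibp}.
\end{proof}

\subsection{The support: Proof of Theorem~\ref{thm:h2}}

In this subsection $\theta>0$ is fixed, and implied constants depend only on $N$. By (J1), the relation $c^\la_{\mu\nu}\ne0$ is preserved when all three signatures are replaced by their duals. It is also preserved when the same integer is added to all parts of $\la$ and of one of the factors. We call these operations \emph{duality} and \emph{shifts}.

\begin{lemma}[Weyl inequalities]\label{lem:weyl}
If $c^\la_{\mu\nu}\ne0$, then $\la_{A+B+1}\le\mu_{A+1}+\nu_{B+1}$ whenever $A,B\ge0$ and $A+B<N$. Moreover, $\la_{i+j-N}\ge\mu_i+\nu_j$ whenever $i+j>N$.
\end{lemma}

\begin{proof}
The second inequality is dual to the first. For the first, we may assume that $\nu$ is a partition. We claim that if $\nu_{B+1}\le h$, then $P_\nu$ is a linear combination of products
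\[
g_{s_1}\cdots g_{s_B}\,e_{s'_1}\cdots e_{s'_h},\qquad s_i,s_i'\ge0.
\]
By (J3), each factor $e_s$ increases every part by at most $1$, and each factor $g_s$ makes the new part $i+1$ at most the old part $i$. So the claim, with $h=\nu_{B+1}$, implies the lemma.

For $B=0$, the polynomial $P_\nu$ has degree at most $h$ in each variable, so it has degree at most $h$ as a polynomial in $e_1,\dots,e_N$. For $B\ge1$, put $\nu'=(\nu_2,\dots,\nu_N,0)$. The claim holds for $\nu'$ with $B-1$, by induction. By (J3), $g_{\nu_1}P_{\nu'}$ is a nonzero multiple of $P_\nu$ plus a combination of $P_\pi$ with $|\pi|=|\nu|$, $\pi_1>\nu_1$ and $\pi_i\le\nu_i$ for $i\ge2$. These $\pi$ also satisfy $\pi_{B+1}\le h$. Downward induction on $\nu_1$, with $|\nu|$ fixed, proves the claim.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $\mu$ be a partition and let $p\ge0$. Then $P_\mu$ is a linear combination of products $gP_{\mu'}$, where $\ell(\mu')\le p$, $\mu'\supseteq(\mu_1,\dots,\mu_p)$, and $g$ is a homogeneous symmetric polynomial of degree $|\mu|-|\mu'|$. In particular, $\deg g$ and all $\mu'_i-\mu_i$ with $i\le p$ lie between $0$ and $\sum_{i>p}\mu_i$.
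\end{lemma}

\begin{proof}
There is nothing to prove if $l=\ell(\mu)\le p$. Otherwise let $\bar\mu=(\mu_1,\dots,\mu_{l-1})$. By (J3), $g_{\mu_l}P_{\bar\mu}$ is a nonzero multiple of $P_\mu$ plus a combination of $P_\pi$ with $\pi\supseteq\bar\mu$, $|\pi|=|\mu|$, $\ell(\pi)\le l$ and $\pi_l<\mu_l$. Use lexicographic induction on $(l,\mu_l)$.
\end{proof}

The next lemma is the analogue of the symmetry of the spectrum of a linear combination of two projections.

\begin{lemma}\label{lem:two}
Let $N\ge1$, let $p,q\ge0$ with $p+q\le N$, let $a,b\in\Z$, and let $\varepsilon\ge1$. Suppose that
\[
\|\mu-(a^p,0^{N-p})\|_\infty\le\varepsilon,\qquad\|\nu-(b^q,0^{N-q})\|_\infty\le\varepsilon,\qquad c^\la_{\mu\nu}\ne0 .
\]
Then $\la_i=O(\varepsilon)$ for $i>p+q$, and $\la_i+\la_{p+q+1-i}=a+b+O(\varepsilon)$ for $1\le i\le\min\{p,q\}$.
\end{lemma}

\begin{proof}
We use induction on $\min\{p,q\}$. The statement is empty if $p$ or $q$ equals $N$. Otherwise, after shifts by $O(\varepsilon)$, we may assume that $\mu,\nu$ are partitions. Apply Lemma~\ref{lem:strip} to both of them. By (J3), the polynomials $g$ move $\la$ by $O(\varepsilon)$. So we may assume that $\ell(\mu)\le p$ and $\ell(\nu)\le q$, at the cost of multiplying $\varepsilon$ by a constant.

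Put $M=p+q$. Lemma~\ref{lem:weyl} gives $\ell(\la)\le M$. This proves the first assertion, and hence the case $\min\{p,q\}=0$.

Now let $p,q\ge1$. Put $m=\la_1$, so that $m\ge\mu_1,\nu_1$, and let
\[
\pi=(m-\la_M,\dots,m-\la_2),
\]
a partition with at most $M-1$ parts. In $M$ variables, $P_{(m^M)}=(x_1\cdots x_M)^m$ and $P_\pi(x)=P_{(m^M)}(x)P_\la(x^{-1})$. By orthogonality, $c^\la_{\mu\nu}\ne0$ is therefore equivalent to $P_{(m^M)}$ occurring in $P_\mu P_\nu P_\pi$. By (J4), this means that $P_\mu(x)P_\nu(y)P_\pi(z)$ occurs in $P_{(m^M)}(x,y,z)$, where $x,y,z$ consist of $p$, $q$ and $M-1$ variables.

There are $2M-1$ variables in total. Invert all of them and multiply by the $m$-th power of their product. By (J1), this turns $P_{(m^M)}$ into $P_{(m^{M-1})}$, and it turns $\mu,\nu,\pi$ into
\[
\tilde\mu=(m-\mu_p,\dots,m-\mu_1),\qquad\tilde\nu=(m-\nu_q,\dots,m-\nu_1),\qquad\tilde\pi=(\la_2,\dots,\la_M).
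\]
Thus $P_{(m^{M-1})}$ occurs in $P_{\tilde\mu}P_{\tilde\nu}P_{\tilde\pi}$. By orthogonality in $M-1$ variables, the Jack polynomial indexed by $(m-\la_M,\dots,m-\la_2)$ occurs in $P_{\tilde\mu}P_{\tilde\nu}$.

Apply duality in $\GT(M-1)$, and shift the two factors by $m-a$ and $m-b$. We obtain $c^{\hat\la}_{\hat\mu\hat\nu}\ne0$, where
\begin{gather*}
\hat\mu=\big((m-a)^{q-1},\mu_1-a,\dots,\mu_p-a\big),\qquad\hat\nu=\big((m-b)^{p-1},\nu_1-b,\dots,\nu_q-b\big),\\
\hat\la_i=\la_{i+1}+m-a-b\qquad(1\le i\le M-1).
\end{gather*}
The induction hypothesis applies with $(M-1,\,q-1,\,p-1,\,m-a,\,m-b)$ in place of $(N,p,q,a,b)$. Its first assertion gives $\hat\la_{M-1}=O(\varepsilon)$, that is, $\la_1+\la_M=a+b+O(\varepsilon)$. Its second assertion gives $\hat\la_i+\hat\la_{M-1-i}=2m-a-b+O(\varepsilon)$ for $1\le i<\min\{p,q\}$, that is, $\la_{i+1}+\la_{M-i}=a+b+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h2}]
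Let $\la\in\cS(\mu,\nu)$, and choose $\theta>0$ with $c^\la_{\mu\nu}(\theta)\ne0$. Consider a block $\{A+1,\dots,A+a_i\}$ of $\cC$ and a block $\{B+1,\dots,B+b_j\}$ of $\cC'$ with $f_{ij}>0$. By Lemma~\ref{lem:weyl},
\begin{equation}\label{eq:pinned}
\mu_{A+a_i}+\nu_{B+b_j}\le\la_s\le\mu_{A+1}+\nu_{B+1}\qquad\text{for }A+B<s\le A+B+f_{ij}.
\end{equation}
The two bounds differ by at most $2Nr$.

If $f_{ij}$ and $f_{i'j'}$ are both positive, then $i=i'$ or $j=j'$, because otherwise $a_i+a_{i'}+b_j+b_{j'}>2N$. Since $f_{ij}\le\min\{a_i,b_j\}$, the ranges of $s$ in~\eqref{eq:pinned} for different pairs $(i,j)$ are disjoint. Each range lies in one block of $\cC_\la(2Nr)$, which proves (a).

For (b), note that~\eqref{eq:pinned} determines $\sum f_{ij}$ coordinates of $\la$ up to $O(r)$. If $\cC$ or $\cC'$ has one block, these are all $N$ coordinates. Otherwise $\sum f_{ij}\le N-1$, and the equation $|\la|=|\mu|+|\nu|$ removes one more dimension. This settles the first and third cases of Definition~\ref{def:Fd}.

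In the remaining case the block sizes are $(p,N-p)$ and $(q,N-q)$. By duality and symmetry we may assume that $p+q\le N$ and $p\le q$, so that $d(\cC,\cC')=p$. Shift so that $\mu_N=\nu_N=0$. Lemma~\ref{lem:two} applies with $a=\mu_1$, $b=\nu_1$ and $\varepsilon=Nr$. Up to $O(r)$, it expresses $\la_{q+1},\dots,\la_N$ as fixed affine functions of $\la_1,\dots,\la_p$. Finally, Lemma~\ref{lem:weyl} gives $\mu_N+\nu_q\le\la_s\le\mu_{p+1}+\nu_1$ for $p<s\le q$, so these coordinates equal $b+O(r)$.
\end{proof}

\subsection{The counting inequality: Proof of Theorem~\ref{thm:h3}}

Let $\cZ$ have $z$ blocks, of sizes $l_1,\dots,l_z$. If $\cC'$ has one block, then $Q=X(\cC,\cZ)\le\eq(\cC)=F$. In that case $d=0$, so no strict inequality is claimed. The same holds if $\cC$ has one block. Assume therefore that both have at least two blocks.

Choose maximizing permutations in the definition of $X$. Let $x_{ik}$ and $y_{jk}$ count the elements of the $k$-th block of $\cZ$ that are sent to the $i$-th block of $\cC$ and to the $j$-th block of $\cC'$, respectively. Then
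\begin{equation}\label{eq:Q}
Q=\sum_{k<k'}\Big(\sum_ix_{ik}x_{ik'}+\sum_jy_{jk}y_{jk'}-l_kl_{k'}\Big).
\end{equation}
We prove the theorem for the right hand side of~\eqref{eq:Q} and for all arrays of nonnegative integers with margins
\[
\sum_kx_{ik}=a_i,\qquad\sum_ky_{jk}=b_j,\qquad\sum_ix_{ik}=\sum_jy_{jk}=l_k .
\]
The proof is by induction on $\sum f_{ij}$.

\smallskip
\textbf{All $f_{ij}$ vanish.} Let $a=\max_ia_i$ and $b=\max_jb_j$, so that $a+b\le N$. We have
\[
2Q=\sum_k\Big(\sum_ix_{ik}(a_i-x_{ik})+\sum_jy_{jk}(b_j-y_{jk})-l_k(N-l_k)\Big).
\]
Fix $k$, and put $p_i=x_{ik}/a_i$ and $p=l_k/N$. By the concavity of $s(1-s)$,
\[
\sum_ix_{ik}(a_i-x_{ik})\le a\sum_ia_ip_i(1-p_i)\le aNp(1-p).
\]
The same holds for $y$ and $b$. So the $k$-th summand is at most $(a+b-N)Np(1-p)\le0$, and $Q\le0=F$.

Suppose that $Q=0$. If $z=1$, then $z\le N-d$. If $z\ge2$, then $0<p<1$ for every $k$, and all the inequalities above are equalities. This forces $a+b=N$, $p_i=p$ and $a_i=a$ for all $i$, and likewise $b_j=b$ for all $j$. Since there are at least two blocks, $a,b\le N/2$, and hence $a=b=N/2$. Then $x_{1k}=x_{2k}$, so every $l_k$ is even and $z\le N/2=N-d$. Thus the inequality is strict whenever $z>N-d$.

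\smallskip
\textbf{Some $f_{ij}$ is positive.} Say $f=f_{11}=a_1+b_1-N\ge1$. Then $a_1,b_1\ge2$. Since $\sum_k(x_{1k}+y_{1k}-l_k)=f$, there is a $k$ with $x_{1k}+y_{1k}-l_k\ge1$, and in particular $x_{1k},y_{1k}\ge1$. Decrease each of $x_{1k}$, $y_{1k}$, $l_k$, $a_1$, $b_1$, $N$ by one, and mark the new quantities with primes. From~\eqref{eq:Q},
\[
Q-Q'=(a_1-x_{1k})+(b_1-y_{1k})-(N-l_k)\le f-1 .
\]
The number $f_{11}$ decreases by one. The other numbers $f_{1j}$ and $f_{i1}$ do not change. For $i,j\ne1$ we have $a_i+b_j-(N-1)\le1-f\le0$, so $f_{ij}$ remains zero. Hence $F-F'=f-1$.

The numbers of blocks of $\cC$ and $\cC'$ are unchanged, and $d'=d$. In the third case of Definition~\ref{def:Fd} this is immediate. In the second case, $a_1>b_2$ and $b_1>a_2$, so both $d$ and $d'$ equal $\min\{a_2,b_2\}$. Finally, $z'\ge z-1$, so $z>N-d$ implies $z'>N'-d'$. Both assertions now follow from the induction hypothesis.\qed

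\section{Applications}

\subsection{Application 1: Dependence on the temperature}

\begin{theorem}\label{thm:lip}
Let $N\ge2$ and let $I\subset(0,\infty)$ be a compact interval. There is a constant $C$ such that, for all $\mu,\nu\in\GT(N)$ and $\theta,\theta'\in I$,
\[
\sum_\la\big|c^\la_{\mu\nu}(\theta)-c^\la_{\mu\nu}(\theta')\big|\le C|\theta-\theta'|,\qquad
\sum_\la\max\big\{-c^\la_{\mu\nu}(\theta),0\big\}\le C\dist\big(\theta,\{\tfrac12,1,2\}\big).
\]
\end{theorem}

\begin{proof}
Enlarge $I$ so that it contains $[\frac12,2]$. The map $\theta\mapsto(c^\la_{\mu\nu}(\theta))_\la$ is holomorphic, with values in $\ell^1(\cS(\mu,\nu))$. By Theorem~\ref{thm:main}, it is bounded on a fixed complex neighborhood of $I$, uniformly in $\mu,\nu$. Cauchy's estimate for its derivative gives the first inequality.

At $\theta'=\frac12,1,2$, the $R_\la$ are the spherical functions of the symmetric spaces $U(N)/O(N)$, $U(N)$ and $U(2N)/Sp(N)$. Their products have nonnegative expansions; see \cite[Ch.~VII]{Mac95} and \cite[Sec.~5.1]{CD25}. The second inequality therefore follows from the first.
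\end{proof}

\subsection{Application 2: The algebra of Jack generating functions}

Fix $\theta>0$, and let $C=C(N,\theta)$ be as in Theorem~\ref{thm:intro1}. Let $\|\cdot\|$ be the total variation norm on $\ell^1(\GT(N))$. By (J2), $|R_\la|\le1$ on the unit torus. So every $\PP\in\ell^1(\GT(N))$ has a continuous Jack generating function $G_\PP=\sum_\la\PP(\la)R_\la$ on the torus. By orthogonality, $G_\PP$ determines $\PP$.

\begin{theorem}\label{thm:banach}
For $\PP,\PP'\in\ell^1(\GT(N))$, the series~\eqref{eq:conv} converges absolutely, and
\[
\|\PP\boxplus_\theta\PP'\|\le C\|\PP\|\,\|\PP'\|,\qquad G_{\PP\boxplus_\theta\PP'}=G_\PP\,G_{\PP'} .
\]
Up to an equivalent norm, $(\ell^1(\GT(N)),\boxplus_\theta)$ is a commutative unital Banach algebra. Its characters are the evaluations of $G_\PP$ at points of the unit torus. In particular, if $G_\PP$ has no zeros on the torus, then $1/G_\PP$ is the Jack generating function of a finite measure.
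\end{theorem}

\begin{proof}
The two displayed statements follow from Theorem~\ref{thm:main} and Fubini's theorem. Since $\PP\mapsto G_\PP$ is injective, $\boxplus_\theta$ is commutative and associative, and its unit is the point mass at the zero signature.

The finitely supported measures form a dense subalgebra, isomorphic to the algebra of symmetric Laurent polynomials. A character therefore acts on it by evaluation at some $x\in(\C^\times)^N$, and continuity gives $\sup_\la|R_\la(x)|<\infty$. Taking $\la=(s,0,\dots,0)$ shows that $|g_s(x)|$ is at most a constant times $g_s(1^N)$, which grows at most polynomially in $s$. Thus the Taylor series of $\prod_i(1-x_iz)^{-\theta}$ converges for $|z|<1$, and so $|x_i|\le1$ for all $i$. Taking $\la=(-s,\dots,-s)$ gives $|x_1\cdots x_N|\ge1$. Hence $x$ lies on the torus. Conversely, every point of the torus defines a character. The last assertion is Gelfand's criterion for invertibility.
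\end{proof}

\begin{corollary}\label{cor:lp}
For every $\mu\in\GT(N)$ and $1\le p\le\infty$, the translation operator
\[
(T_\mu f)(\nu)=\sum_\la c^\la_{\mu\nu}(\theta)f(\la)
\]
has norm at most $C$ on the space $\ell^p(\GT(N),w)$ of the Plancherel weight.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} is the case $p=\infty$. By~\eqref{eq:triple} and the identity $w_{\nu^*}=w_\nu$, we have $w_\nu c^\la_{\mu\nu}=w_\la c^{\nu^*}_{\mu\la^*}$. Hence $\sum_\nu w_\nu|c^\la_{\mu\nu}|\le Cw_\la$, which is the case $p=1$. The other cases follow by interpolation.
\end{proof}

\end{document}
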